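\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FT}{\mbox{FT-APX}}
\newcommand{\Find}{\mathrm{Find}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\E}{\mathbb{E}}

\title{Tight Bounds for Approximate Selection\\ with Unreliable Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many comparisons are needed to find, with probability $1-Q$, an element whose rank among $n$ elements is within $n\varepsilon$ of a target $k\le\frac n2$, when each comparison errs independently with a known probability $p<\frac12$. For constant $p$, all $\frac1n\le\varepsilon\le\frac18$ and all $Q\le\frac12$, the answer is
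\[
\Theta\Big(n\log\Big(1+\frac{k}{n^2\varepsilon^2}\log\frac1Q\Big)+\varepsilon^{-1}\log\frac1Q\Big),
\]
both in expectation and in the worst case. Huang, Liu and Rutschmann had determined the expected number in the range where it is $O(n)$, and their worst-case bound had an extra term $\log\frac1Q\,(\log\log\frac1Q)^2$. We close the gap in the remaining range, remove the extra term, and also find the tight dependence on $p$.

The main algorithmic tool is a deterministic procedure that finds an approximate median with linearly many comparisons even if an adversary corrupts a constant fraction of them. As a by-product of the lower bound, we obtain the leading constant for exact selection, which answers a question of Gu, Li and Xu.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $S$ be a set of $n$ linearly ordered elements. The \emph{fault-tolerant $\varepsilon$-approximate $k$-selection} problem $\FT(k,\varepsilon)$ of Huang, Liu and Rutschmann~\cite{HLR22} asks for an element with rank in $(k-n\varepsilon,k+n\varepsilon]$. By symmetry, one may take $k\le\frac n2$. An element is \emph{small}, \emph{relevant} or \emph{large} according to whether its rank lies below, inside or above this window.

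The order is accessible only through \emph{unreliable comparisons}. Each answer is wrong with a known probability $p\in(0,\frac12)$, independently of all other answers, including earlier ones about the same pair. An algorithm may fail with probability $Q\le\frac12$. We count only comparisons, either \emph{in expectation} or \emph{in the worst case}, that is, on every execution. All bounds quoted in this section are for constant $p$ unless $p$ appears in them.

Exact selection in this model was settled by Feige, Raghavan, Peleg and Upfal.

\begin{theorem}[\cite{FRPU94}]\label{thm-feige}
For $1\le k\le\frac n2$, selecting the $k$-th smallest element with probability $1-Q$ takes $\Theta(n\log\frac kQ)$ comparisons.
\end{theorem}

For the approximate minimum ($k\le n\varepsilon$), Leucci and Liu~\cite{LL22} proved that the expected number of comparisons is $\Theta(\varepsilon^{-1}\log\frac1Q)$. Their worst-case bound has an additional term $\log\frac1Q\log\log\frac1Q$. For $k>n\varepsilon$, Huang, Liu and Rutschmann~\cite{HLR22,HLR23} proved the bounds
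\[
O\Big(\frac kn\varepsilon^{-2}\log\frac1Q\Big)\qquad\text{and}\qquad\Omega\Big(\min\Big\{n,\frac kn\varepsilon^{-2}\log\frac1Q\Big\}\Big)
\]
in expectation. The worst-case bound of~\cite{HLR22} has an additional term $\log\frac1Q\,(\log\log\frac1Q)^2$.

These results leave two questions. First, what is the complexity when $\frac kn\varepsilon^{-2}\log\frac1Q$ exceeds $n$? There,~\cite{HLR22} points out a gap between $\Omega\big(n+\varepsilon^{-1}\log\frac{k+n\varepsilon}{2n\varepsilon Q}\big)$ and $O(n\log\frac kQ)$. Second, is the worst case really more expensive than the expectation?

\begin{remark}\label{rm-coins}
The worst-case algorithm of~\cite{HLR22} reduces selection to the problem of finding a biased coin, studied by Grossman and Moshkovitz~\cite{GM20}. Gong and Sellke~\cite{GS23} proved that the factor $(\log\log\frac1Q)^2$ is necessary for that problem. An improvement must therefore use more of the order than this reduction does.
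\end{remark}

\subsection{Our Contributions}\label{sub-contribution}

We answer both questions. It is convenient to describe the relevant ranks by an integer \emph{window} $(a,b]$, where $0\le a<b\le n$, of \emph{width} $w=b-a$. Put
\[
F=n\ln\Big(1+\frac bw\big(Q^{-1/w}-1\big)\Big),\qquad \lambda=\frac{1-p}{p},\qquad I=(1-2p)\ln\lambda .
\]
Reversing the order if necessary, one may assume $a\le n-b$.

\begin{theorem}\label{thm-main}
Let $0<p<\frac12$, $0<Q\le\frac12$, $a\le n-b$ and $w\le\frac25n$. The optimal number of comparisons for selecting an element with rank in $(a,b]$ with probability at least $1-Q$ is
\[
\Theta\Big(\min\{n,F\}+\frac FI\Big).
\]
The upper bound holds in the worst case, the lower bound holds in expectation, and the hidden constants are absolute. For $F\ge n$ the algorithm is deterministic.
\end{theorem}

\begin{corollary}\label{cor-main}
For constant $p$, $0\le k\le\frac n2$, $\frac1n\le\varepsilon\le\frac18$ and $Q\le\frac12$, the expected and the worst-case complexity of $\FT(k,\varepsilon)$ are both
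\[
\Theta\Big(n\log\Big(1+\frac{k}{n^2\varepsilon^2}\log\frac1Q\Big)+\varepsilon^{-1}\log\frac1Q\Big).
\]
\end{corollary}

For example, let $k=\frac n2$ and $Q=\frac1n$. If $\varepsilon=n^{-1/2}$, the previous bounds were $\Omega(n)$ and $O(n\log n)$, and the answer is $\Theta(n\log\log n)$. If $\varepsilon$ is constant, the worst-case bound drops from $O(\log n\,(\log\log n)^2)$ to $\Theta(\log n)$.

Some restriction on $w$ is needed in Theorem~\ref{thm-main}, since a random element is a valid answer when $1-\frac wn\le Q$. Theorem~\ref{thm-large} treats $w>\frac25n$ for constant $p$. We also show that exact selection takes $(1\pm o(1))\frac nI\ln\frac kQ$ expected comparisons (Theorem~\ref{thm-exact}). This constant was asked for by Gu, Li and Xu~\cite[Open Problem~2]{GLX25}. We do not determine the leading constant for $w>1$.

Our algorithm has three layers. The innermost one handles windows of linear width. Like the algorithm of~\cite{HLR22}, it takes order statistics of small groups and verifies candidates by trial and error. The new point is to \emph{nest} the two steps: a candidate is verified at every level of a recursion, against the list of that level. A rejection then proves that many faults have occurred, and these faults pay for the retry. The middle layer is a variant of Quickselect that accepts many wrong deletions and moves the window by their \emph{expected} number. The outer layer is a single sampling step.

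For the lower bound, we give a family of orders on which one comparison is exactly one noisy query to a bit. We then reveal enough information to turn the queries into draws from an urn, where the relative entropy can be bounded directly.

After the preliminaries in Section~\ref{sec-pre}, Sections~\ref{sec-top}--\ref{sec-selection} present the outer, the innermost and the middle layer. Section~\ref{sec-lower} proves the lower bound, and Section~\ref{sec-ends} treats the narrowest and the widest windows. Routine calculations are in the appendix.

\subsection{Brief Literature}\label{sub-literature}

Ravikumar, Ganesan and Lakshmanan~\cite{RGL87} showed that finding the exact maximum despite $f$ adversarial faults takes $\Theta((f+1)n)$ comparisons. Pelc~\cite{Pelc02} surveys this and related models. For independent faults, Braverman, Mao and Weinberg~\cite{BMW16} studied selection and partition in few rounds. The leading constant for the exact maximum is due to Zhu et al.~\cite{ZWGJW24}.

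Several of our tools have earlier counterparts. Sparse pseudorandom comparison patterns go back to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS83}. Checking and redoing work at several scales is a theme of interactive coding~\cite{Schulman92}.

The closest lower bounds concern the exact threshold function of noisy bits. Feige et al.~\cite{FRPU94} introduced a two-phase argument for it, which Wang et al.~\cite{WGZW24} and Gu, Li and Xu~\cite{GLX25,GLX26} sharpened. From this line of work we take the idea of revealing bits for free so that the hidden bits become exchangeable. We need it for thresholds with a gap, uniformly in $Q$ and $p$, and we implement it with stopped random walks. Ben-David and Blais~\cite{BB20} used such walks to simulate one noisy oracle by another.

\section{Preliminary}\label{sec-pre}

From now on, all hidden constants are absolute unless $p$ is declared constant. We write
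\[
L=\ln\frac1Q\ge\ln2,\qquad G=\frac{bL}{w^2},\qquad g(x)=\ln\Big(1+\frac bw(e^x-1)\Big),
\]
so that $F=n\,g(L/w)$. Our lists may contain several copies of an element. Copies are ordered by their positions in the list, so every list is linearly ordered. The next four lemmas are proved in Appendix~\ref{ap-pre}.

\begin{lemma}[Majority vote]\label{lem-majority}
For $\delta\in(0,1)$, a majority vote over $O(1+\frac1I\ln\frac1\delta)$ comparisons of a pair is wrong with a probability $q\le\delta$. The value $q$ is known and is the same for all pairs.
\end{lemma}

\begin{lemma}[Chernoff bound]\label{lem-chernoff}
Let $X$ be binomial with $\E X\le\mu$, and let $t,\ell>0$ satisfy $\mu(e^{2\ell/t}-1)\le t/2$. Then each of the events $X\ge\E X+t$ and $X\le\E X-t$ has probability at most $e^{-\ell}$.
\end{lemma}

\begin{lemma}\label{lem-g}
For $x\ge0$, the function $g$ is increasing, $g(cx)\le c\,g(x)$ if $c\ge1$, and $g(cx)\ge c\,g(x)$ if $0\le c\le1$. Moreover,
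\[
\max\Big\{\frac{nL}w,\;n\ln(1+G)\Big\}\le F\le\min\Big\{nG,\;\frac{nL}w+n\ln(1+G)\Big\}.
\]
In particular, if $F<n$, then $G<2$ and $nG/2\le F\le nG$.
\end{lemma}

\begin{lemma}\label{lem-kl}
If an event $E$ satisfies $P(E)-P'(E)\ge\frac16$ and $P'(E)\le Q$, then the Kullback--Leibler divergence satisfies $\KL(P\|P')\ge L/100$.
\end{lemma}

Corollary~\ref{cor-main} follows from Theorem~\ref{thm-main} and Lemma~\ref{lem-g}. Indeed, its window has $a\le n-b$, $\frac12n\varepsilon\le w\le3n\varepsilon\le\frac25n$ and $b=\Theta(k+n\varepsilon)$.

\section{Top Level of Algorithm}\label{sec-top}

Section~\ref{sec-selection} gives a deterministic algorithm that handles any window with $O(n+(n+F)/I)$ comparisons (Theorem~\ref{thm-det}). This is the desired bound when $F\ge n$. When $F<n$, we run that algorithm on a sample.

Draw $m=\lceil400nG\rceil$ elements uniformly with replacement. Since $nG\ge L$, Lemma~\ref{lem-g} gives $m=O(F)$. A comparison between two copies of one element is simulated with an artificial fault of probability $p$, so the sample is an instance of the same model. Put
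\[
t=\frac{mw}{4n},\qquad a'=\Big\lfloor\frac{ma}n+t\Big\rfloor,\qquad b'=\Big\lceil\frac{mb}n-t\Big\rceil .
\]

\begin{lemma}\label{lem-sample}
With probability at least $1-\frac Q2$, all entries of the sample with rank in $(a',b']$ are relevant.
\end{lemma}
\begin{proof}
The number $X$ of small entries and the number $Y$ of non-large entries are binomial with means $ma/n$ and $mb/n$. Let $\ell=\ln\frac4Q\le3L$. Then $2\ell/t\le0.06\,w/b$, so
\[
\frac{mb}n\big(e^{2\ell/t}-1\big)\le0.12\,\frac{mw}n\le\frac t2 .
\]
By Lemma~\ref{lem-chernoff}, $X\le a'$ and $Y\ge b'$ with probability at least $1-\frac Q2$.
\end{proof}

The new window has width $w'\ge\frac{mw}{2n}$. Also $b'\le m$, and $b'\le\frac{2mb}n$ because $\frac{mb}n\ge1$. For failure probability $\frac Q2$, its parameter $G'$ is thus at most $16nG/m<1$, so its parameter $F'$ is at most $m$. Theorem~\ref{thm-det} solves the sampled instance with $O(m+m/I)$ comparisons. This proves the upper bound of Theorem~\ref{thm-main}, without any restriction on the window.

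\begin{theorem}\label{thm-upper}
For every window and every $Q\le\frac12$, a relevant element can be selected with probability at least $1-Q$ using $O(\min\{n,F\}+F/I)$ comparisons in the worst case.
\end{theorem}

\section{Approximate Median Selection}\label{sec-median}

In this section the input is a list $M$ of $s$ entries, and the window $(a,b]$ is \emph{wide}, meaning that $w\ge s/10$. The approximate median is the typical case. We allow an adversary to choose the wrong answers, which we call \emph{lies}. A comparison between two copies of one element is answered by the tie-breaking rule and counted as a correct comparison.

We need a fixed family of small groups that behaves like a random one. Its existence is a standard union bound (Appendix~\ref{ap-median}).

\begin{lemma}\label{lem-sampler}
Let $d=10^6$, $s\ge2$ and $s'=\lfloor s/2\rfloor$. There are $d$-tuples $\Gamma_1,\dots,\Gamma_{s'}$ of positions in $\{1,\dots,s\}$ with the following property. For every set $A$ of positions, all but at most $s'/20$ of the tuples have a fraction of members in $A$ that differs from $|A|/s$ by less than $\frac1{100}$.
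\end{lemma}

The procedure $\Find(M,a,b)$ works as follows. If $s<150$, it compares all pairs and returns an entry that was reported larger than exactly $a$ others. Otherwise it puts $\alpha=\frac{a+b}{2s}$ and repeats the following \emph{trial} of \emph{size} $s$ until a candidate is accepted.
\begin{enumerate}
\item For each $i\le s'$, compare all pairs within $\Gamma_i$, and let $y_i$ be a member that was reported larger than exactly $\lceil\alpha d\rceil-1$ others. Let $M'=(y_1,\dots,y_{s'})$.
\item Let $x=\Find\big(M',\lfloor s'/4\rfloor,\lfloor3s'/4\rfloor\big)$, regarded as an entry of $M$. This window is again wide.
\item Compare $x$ with every other entry of $M$, and let $r$ be one plus the number of entries reported smaller. If $a+\frac w6<r\le b-\frac w6$, \emph{accept} and return $x$. Otherwise \emph{reject}.
\end{enumerate}
Whenever no entry has the prescribed score, an arbitrary one is taken.

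The \emph{final check} of a completed call consists of the comparisons in its last Step~3, or of all its comparisons if $s<150$. The first lemma says that a result depends only on the final check, however badly the earlier work went.

\begin{lemma}\label{lem-sound}
If the final check of a call contains fewer than $s/150$ lies, then the returned entry has rank in $(a,b]$.
\end{lemma}
\begin{proof}
If $s<150$, there is no lie. Otherwise $r$ differs from the rank of $x$ by less than $s/150<w/6$.
\end{proof}

The \emph{witness set} of a rejected trial consists of the comparisons in its Steps~1 and~3, together with the final check of the call in its Step~2.

\begin{lemma}\label{lem-witness}
The witness set of a rejected trial of size $s$ contains at least $s/450$ lies. The witness sets of all rejected trials, over all levels of the recursion, are disjoint.
\end{lemma}
\begin{proof}
Suppose that there are fewer than $s/450$ lies in the witness set. Call an entry of $M$ \emph{central} if its rank lies in $(a+\frac w3,b-\frac w3]$. Let $A_1$ and $A_2$ be the sets of positions of the entries with rank at most $a+\frac w3$ and at most $b-\frac w3$, respectively. Since $w\ge s/10$ and $s\ge150$,
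\[
\frac{|A_1|}s\le\alpha-\frac1{60},\qquad\frac{|A_2|}s\ge\alpha+\frac1{60}-\frac1{150}=\alpha+\frac1{100}.
\]
By Lemma~\ref{lem-sampler}, all but $s'/10$ of the tuples have fewer than $\alpha d$ members in $A_1$ and more than $\alpha d$ members in $A_2$. The $\lceil\alpha d\rceil$-th smallest member of such a tuple is central. Lies affect fewer than $s/450<s'/10$ tuples. Hence fewer than $s'/5$ entries of $M'$ are non-central. The central entries are consecutive in the order of $M'$, so every entry with rank in $(s'/4,3s'/4]$ in $M'$ is central.

Since $s/450\le s'/150$, Lemma~\ref{lem-sound} applies to the call in Step~2 and shows that $x$ is central. Step~3 contains fewer than $w/6$ lies, so $x$ is accepted. This is a contradiction.

For disjointness, a comparison in Step~1 of a trial, or in Step~3 of a rejected trial, can belong only to the witness set of that trial. Every other comparison lies in the final check of one call, and can belong only to the witness set of the trial that made this call.
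\end{proof}

\begin{theorem}\label{thm-lies}
For a wide window in a list of $s$ entries, there is a deterministic algorithm that makes at most $4d^2s$ comparisons and returns an entry with rank in the window whenever fewer than $s/450$ of them are lies.
\end{theorem}
\begin{proof}
Run $\Find$, and stop it with an arbitrary answer after $4d^2s$ comparisons. For counting, regard a call on fewer than $150$ entries as one trial. A trial of size $\sigma$ makes at most $d^2\sigma$ comparisons outside its recursive call.

Link each trial to the first trial of its recursive call. This partitions the trials started so far into chains. Sizes at least halve along a chain, so a chain that starts at size $\sigma$ makes at most $2d^2\sigma$ comparisons. One chain starts with the very first trial. Every other chain starts directly after a rejected trial of the same size.

By Lemma~\ref{lem-witness}, at any moment when $f$ lies have occurred, the sizes of the rejected trials sum to at most $450f$. So at most $2d^2(s+450f)$ comparisons have been made. If $f<s/450$ throughout, the limit is never reached, and Lemma~\ref{lem-sound} shows that the answer is correct.
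\end{proof}

To return to random faults, replace each comparison by a majority vote with error $\delta$, where $\ln\frac1\delta=450(4d^2+\ell/s)$. The probability that at least $s/450$ votes are wrong is at most $2^{4d^2s}\delta^{s/450}\le e^{-\ell}$. Lemma~\ref{lem-majority} now gives the form that we will use.

\begin{corollary}\label{cor-wide}
For a wide window and any $\ell>0$, an entry with rank in the window can be selected with probability at least $1-e^{-\ell}$ by a deterministic algorithm that makes $O(s+(s+\ell)/I)$ comparisons in the worst case.
\end{corollary}

\section{Approximate $k$-th Element Selection}\label{sec-selection}

We now delete elements until an arbitrary window becomes wide. Each wrong deletion may shift the ranks of the relevant elements. Making the number of wrong deletions smaller than $w$ would be too expensive in general. Instead, we use that this number is binomial with a known mean, so only its \emph{deviation} has to be smaller than $w$.

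Round $j\ge1$ starts with a set $S_j$ of $n_j$ elements and a window $(a_j,b_j]$ of width $w_j$. Initially these are $S$ and $(a,b]$. The parameters of round $j$ are
\[
t_j=\frac{w}{16j^2},\qquad \ell_j=L+j+1\le4jL,\qquad\delta_j=\exp\Big(-128j^3\Big(1+\frac Fn\Big)\Big),
\]
where $w$, $F$ and $n$ refer to the original instance. The round proceeds as follows.
\begin{enumerate}
\item If $a_j>n_j-b_j$, reverse the order and replace the window by $(n_j-b_j,n_j-a_j]$.
\item If $w_j\ge n_j/10$, return the result of Corollary~\ref{cor-wide} with $\ell=\ell_j$.
\item Use Corollary~\ref{cor-wide} with $\ell=\ell_j$ to select a pivot with rank in $(0.6n_j,0.8n_j]$. This window is wide because $n_j>10$.
\item Compare every other element with the pivot by a majority vote with error $q_j\le\delta_j$. Obtain $S_{j+1}$ by deleting the elements reported larger, and put
\[
a_{j+1}=\lfloor(1-q_j)a_j+t_j\rfloor,\qquad b_{j+1}=\lceil(1-q_j)b_j-t_j\rceil .
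\]
\item If $n_{j+1}>0.9n_j$ or $b_{j+1}>n_{j+1}$, give up and return any element.
\end{enumerate}

\begin{lemma}\label{lem-invariant}
In every execution and every round, $n_j\le0.9^{j-1}n$, $b_j\le b$ and $w_j\ge w/2$. Consequently, $n_jF/n\ge L/2$.
\end{lemma}
\begin{proof}
Step~5 enforces the first bound. Neither Step~1 nor Step~4 increases the upper end of the window. Since $w_{j+1}\ge(1-q_j)w_j-2t_j$, induction gives
\[
w_j\ge w\Big(1-\sum_{i<j}\Big(q_i+\frac1{8i^2}\Big)\Big)\ge\frac w2 .
\]
Finally, $n_j\ge w_j$, and $F/n\ge L/w$ by Lemma~\ref{lem-g}.
\end{proof}

Call round $j$ \emph{good} if all elements of $S_j$ with rank in $(a_j,b_j]$ are relevant. Round~1 is good.

\begin{lemma}\label{lem-round}
Given any history in which round $j$ is good, with probability at least $1-4e^{-\ell_j}$ this round either returns a relevant element or leads to a good round $j+1$.
\end{lemma}
\begin{proof}
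If the round ends in Step~2, apply Corollary~\ref{cor-wide}. Otherwise the pivot is correct with probability at least $1-e^{-\ell_j}$, and we condition on such a pivot. After Step~1 we have $b_j\le(n_j+w_j)/2<0.55n_j$, so the lowest $b_j$ elements are all smaller than the pivot.

Let $X$ and $Y$ count the deletions among the lowest $a_j$ and the lowest $b_j$ elements. They are binomial with means $q_ja_j$ and $q_jb_j$, both at most $b\delta_j$. The survivors of the old window have ranks $(a_j-X,b_j-Y]$ in $S_{j+1}$. Since $2\ell_j/t_j\le128j^3L/w$, Lemma~\ref{lem-g} gives
\[
b\delta_j\big(e^{2\ell_j/t_j}-1\big)\le w\delta_j\,e^{g(128j^3L/w)}\le w\delta_j\,e^{128j^3F/n}=we^{-128j^3}\le\frac{t_j}2 .
\]
By Lemma~\ref{lem-chernoff}, except with probability $2e^{-\ell_j}$, we have $a_j-X\le a_{j+1}$ and $b_j-Y\ge b_{j+1}$. Then the new window contains only relevant elements, and $b_{j+1}\le n_{j+1}$.

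At least $0.2n_j$ elements are larger than the pivot. So $n_{j+1}>0.9n_j$ requires more than $0.1n_j$ wrong votes. By Lemma~\ref{lem-invariant}, this has probability at most
\[
2^{n_j}\delta_j^{n_j/10}\le e^{-12j^3n_jF/n}\le e^{-6j^3L}\le e^{-\ell_j}.\qedhere
\]
\end{proof}

The total failure probability is at most $4\sum_{j\ge1}e^{-\ell_j}=\frac{4Q}{e(e-1)}<Q$. By Lemma~\ref{lem-invariant}, $\ell_j\le8jn_jF/n$. Hence Lemma~\ref{lem-majority} and Corollary~\ref{cor-wide} bound the cost of round $j$ by
\[
O\Big(n_j+\frac{j^3n_j(1+F/n)}{I}\Big).
\]
Summing with $n_j\le0.9^{j-1}n$ proves the following theorem.

\begin{theorem}\label{thm-det}
For every window and every $Q\le\frac12$, a deterministic algorithm selects a relevant element with probability at least $1-Q$ using $O(n+(n+F)/I)$ comparisons in the worst case.
\end{theorem}

\begin{remark}
Only the update in Step~4 uses the exact value of $p$. If $b\le4w$, then $b\delta_j\le t_j$, and the same proof works with $a_{j+1}=a_j$ and $b_{j+1}=\lceil b_j-2t_j\rceil$. For $a=0$, the condition $b\le4w$ also holds after the sampling in Section~\ref{sec-top}. So the worst-case bound $O(\varepsilon^{-1}\log\frac1Q)$ for the approximate minimum holds in the model of~\cite{LL22}, where $p$ is only an upper bound on the error probabilities.
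\end{remark}

\section{Lower Bound}\label{sec-lower}

Assume $a\le n-b$ and $w\le\frac25n$, so that $b\le0.7n$. Let $\mathcal A$ be an algorithm that, on every input, fails with probability at most $Q$ and makes at most $T$ comparisons in expectation. We start with a bound that suffices when $n$ or $F$ is bounded.

\begin{lemma}\label{lem-basic}
$T\ge\frac16$ and $IT\ge L/100$.
\end{lemma}
\begin{proof}
Fix an order $\sigma'$. Among its $n-w$ irrelevant elements, let $R$ consist of the $w$ that $\mathcal A$ is least likely to return. Let $\sigma$ be an order whose relevant set is $R$. The output lies in $R$ with probability at least $\frac12$ under $\sigma$, and at most $\frac{w}{n-w}Q\le\frac23Q\le\frac13$ under $\sigma'$.

With the same coins, the two executions agree unless a comparison is made, so $T\ge\frac16$. Each comparison contributes $0$ or $I$ to the divergence between the two executions. By the chain rule this divergence is at most $IT$, and Lemma~\ref{lem-kl} applies.
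\end{proof}

\subsection{From comparisons to bits}\label{sub-bits}

A \emph{noisy query} to $z\in\{0,1\}^n$ returns a chosen bit, flipped independently with probability $p$. Write $|z|$ for the number of ones. An \emph{$(n,a,b)$-finder of cost $T$} makes at most $T$ noisy queries in expectation on every $z$ and returns an index $x$. We require that, for some $Q_0,Q_1$ with $Q_0+Q_1\le Q$,
\[
\Pr[z_x=1]\le Q_1\ \text{ if }|z|\le a,\qquad\Pr[z_x=0]\le Q_0\ \text{ if }|z|\ge b.
\]

\begin{lemma}\label{lem-bits}
The algorithm $\mathcal A$ yields an $(n,a,b)$-finder of cost $T$.
\end{lemma}
\begin{proof}
Order the indices as follows: first the ones in increasing order of index, then the zeros in \emph{decreasing} order of index. For $i<j$, the index $i$ precedes $j$ if and only if $z_i=1$. Thus one unreliable comparison of $i$ and $j$ is exactly one noisy query to $z_i$.

Run $\mathcal A$ on a uniformly shuffled list of the indices. The rank of its output then has a distribution that does not depend on $z$. Let $Q_1$ and $Q_0$ be the probabilities that the output is small and large, respectively. If $|z|\le a$, every one is small. If $|z|\ge b$, every zero is large.
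\end{proof}

\subsection{Sampling lemma}\label{sub-urn}

We will simulate a finder from the following experiment, which has parameters $\theta\in(0,1]$ and an integer $s\ge1$. An urn holds $j$ ones and $n-j$ zeros. Remove each one independently with probability $1-\theta$, and record the number $A$ of removed ones. Then draw the remaining bits in uniformly random order, and record them up to and including the $s$-th zero. Let $P_j$ be the distribution of the record.

\begin{lemma}\label{lem-urn}
Let $b\le0.8n$ and $s\le n/10$. Put $N=n-a+1$, $\phi=1-\frac sN$ and $y=\frac1{\theta\phi}-1$. Then
\[
\KL(P_a\|P_b)\le9w\ln\Big(1+\frac wb\,y\Big).
\]
\end{lemma}
\begin{proof}
Write $(x)_r=x(x-1)\cdots(x-r+1)$. A record with $A$ removed ones and $B$ drawn ones has probability
\[
\binom jA(1-\theta)^A\theta^{j-A}\,\frac{(j-A)_B\,(n-j)_s}{(n-A)_{B+s}}
\]
under $P_j$. With $U=a-A-B$, the likelihood ratio on the support of $P_a$ is therefore
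\[
\frac{P_a}{P_b}=\prod_{i=1}^w\frac{U+i}{(a+i)\theta}\cdot\frac{N-i}{N-s-i}.
\]
Under $P_a$, the variable $U$ counts the ones that are neither removed nor drawn. A one that stays in the urn falls uniformly into one of the $N$ gaps formed by the zeros, and it is drawn exactly if it falls into one of the first $s$. Hence $\E U=a\theta\phi$. By Jensen's inequality,
\begin{align*}
\KL(P_a\|P_b)&\le\sum_{i=1}^w\ln\Big(\frac{a\theta\phi+i}{(a+i)\theta\phi}\cdot\frac{\phi(N-i)}{N-s-i}\Big)\\
&=\sum_{i=1}^w\Big[\ln\Big(1+\frac{i}{a+i}\,y\Big)+\ln\Big(1+\frac sN\cdot\frac{i}{N-s-i}\Big)\Big].
\end{align*}
We have $\frac i{a+i}\le\frac wb$, $\frac sN\le y$ and $N-s-i\ge n-b-s\ge\frac n{10}\ge\frac b8$. The claim follows from $\ln(1+8x)\le8\ln(1+x)$.
\end{proof}

\subsection{Hiding ones among the zeros}\label{sub-hide}

Fix an integer $h\ge0$ and put $\theta=\lambda^{-h}$. Give each index an infinite tape that holds the answers to its successive queries. The tape defines a walk from $0$ that steps $+1$ for an answer $1$ and $-1$ for an answer $0$. An index is \emph{exposed} if its walk never visits $-h$. Otherwise, its \emph{prefix} is the part of the tape up to the first visit to $-h$. The finder \emph{opens} an unexposed index when it first asks for an answer beyond the prefix. For $h=0$, all prefixes are empty and the first query to an index opens it.

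The walk of a zero visits $-h$ almost surely. Every possible prefix contains exactly $h$ more answers $0$ than answers $1$, so it is exactly $\theta$ times as likely for a one as for a zero. Therefore \emph{a one is unexposed with probability $\theta$, and in that case its prefix has the same distribution as the prefix of a zero.}

Let $Z$ be the number of zeros that the finder opens when $z$ is uniform among the strings with $|z|=a$.

\begin{lemma}\label{lem-open}
In the setting of Lemma~\ref{lem-urn}, if $\Pr[Z\ge s]\le\frac14$, then $\ln\frac1{\theta\phi}\ge\frac{F}{900n}$.
\end{lemma}
\begin{proof}
Let $z$ be uniform with $|z|=j\in\{a,b\}$. Given the set of exposed indices, which has some size $A$, the other ones form a uniform $(j-A)$-subset of the unexposed indices. This subset is independent of all prefixes and of the exposed tapes. So, however the finder chooses what to open, the values of the opened bits are successive draws from the urn.

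We can thus simulate the finder from a record of $P_j$, without knowing $j$, until it opens its $s$-th zero. Choose $A$ exposed indices uniformly, and generate their tapes and the prefixes of all other indices. Whenever an index is opened, give it the next recorded value and generate the rest of its tape accordingly.

Let $E$ be the event that the finder stops having opened fewer than $s$ zeros and returns a zero. The simulation decides $E$, using one more draw if the returned index is neither exposed nor opened. We have $\Pr[E]\ge\frac34-Q_1$ for $j=a$ and $\Pr[E]\le Q_0$ for $j=b$. These differ by at least $\frac14$. Lemma~\ref{lem-kl}, data processing and Lemma~\ref{lem-urn} give
\[
\frac L{100}\le9w\ln\Big(1+\frac wb\,y\Big).
\]
Solving for $y$ yields $\ln(1+y)\ge g\big(\frac L{900w}\big)$, which is at least $\frac F{900n}$ by Lemma~\ref{lem-g}.
\end{proof}

The next lemma bounds the cost of opening zeros. Put $\psi(u)=e^{-u}-1+u$, which is nonnegative for all real $u$.

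\begin{lemma}\label{lem-potential}
If $h=0$, then $\E Z\le T$. If $h\ge1$, then $\psi(h\ln\lambda)\,\E Z\le IT$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, fix $z$. Let $d_i$ be the current position of the walk of index $i$, frozen once it reaches $-h$, and put
\[
\Psi=\sum_{i:\,z_i=0}\big(\lambda^{d_i}-1-d_i\ln\lambda\big)=\sum_{i:\,z_i=0}\psi(-d_i\ln\lambda).
\]
Consider a query to an unfrozen zero. The expectation of $\lambda^{d_i}$ does not change, because $p\lambda+(1-p)/\lambda=1$, and $d_i$ decreases by $1-2p$ in expectation. So $\Psi$ grows by $I$ in expectation. Other queries leave $\Psi$ unchanged. Hence $\E\Psi\le IT$ at every fixed time. All terms of $\Psi$ are nonnegative, and each opened zero contributes $\psi(h\ln\lambda)$. Monotone convergence finishes the proof.
\end{proof}

\begin{lemma}\label{lem-dense}
Let $n\ge n_0:=2\cdot10^6$, $b\le0.8n$ and $F\ge n/33$. Then every $(n,a,b)$-finder has cost $T=\Omega(n+F/I)$.
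\end{lemma}
\begin{proof}
Put $\Phi=\frac F{1800n}>10^{-5}$ and $s=\lfloor10^{-6}n\rfloor$. Since $N\ge n/5$, we have $\ln\frac1\phi\le10^{-5}<\Phi$. For any $h$ with $h\ln\lambda\le\Phi$, it follows that $\ln\frac1{\theta\phi}<\frac F{900n}$. Lemma~\ref{lem-open} then gives $\E Z\ge s/4=\Omega(n)$.

Taking $h=0$ in Lemma~\ref{lem-potential} shows $T=\Omega(n)$. If $\ln\lambda\le\Phi$, take $h=\lfloor\Phi/\ln\lambda\rfloor\ge1$. Then $u=h\ln\lambda\ge\Phi/2=\Omega(1)$. As $\psi(u)/u$ is increasing for $u>0$, we get $\psi(u)=\Omega(F/n)$ and so $IT=\Omega(F)$. If $\ln\lambda>\Phi$, then $1-2p=\tanh(\frac12\ln\lambda)=\Omega(1)$. In this case $I=\Omega(F/n)$, so $F/I=O(n)=O(T)$.
\end{proof}

It remains to reduce small values of $F$ to Lemma~\ref{lem-dense}, which we do by duplicating bits.

\begin{theorem}\label{thm-lower}
Under the hypotheses of Theorem~\ref{thm-main}, $T=\Omega(\min\{n,F\}+F/I)$.
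\end{theorem}
\begin{proof}
If $\min\{n,F\}\le3n_0$, then $F=O(L)$, because $L\ge\ln2$ and $F\le nG\le n^2L$. So Lemma~\ref{lem-basic} suffices. Assume now that $\min\{n,F\}>3n_0$. If $F\ge n$, apply Lemmas~\ref{lem-bits} and~\ref{lem-dense}.

Let $F<n$, so that $G<2$. Put $r=\lceil\frac1{2G}\rceil\le\frac5{2G}$. Since $\frac1{2G}\le\frac w{2\ln2}<w$, we also have $r\le w$. Put
\[
n'=\lceil n/r\rceil,\qquad a'=\lfloor a/r\rfloor,\qquad b'=\lceil b/r\rceil+1 .
\]
Given $z'\in\{0,1\}^{n'}$, repeat each bit $r$ times and truncate to length $n$. The result $z$ satisfies $r|z'|-r<|z|\le r|z'|$, and a noisy query to $z$ is a noisy query to $z'$. So the finder of Lemma~\ref{lem-bits} yields an $(n',a',b')$-finder of cost $T$.

We have $n'\ge\frac25nG\ge\frac25F>n_0$ and $b'\le0.7n'+2\le0.8n'$. The new width is at most $w/r+3\le4w/r$, so the new parameters satisfy $G'\ge rG/16\ge\frac1{32}$ and $F'\ge n'\ln\frac{33}{32}\ge n'/33$. Lemma~\ref{lem-dense} gives $T=\Omega(n'+n'/I)=\Omega(F+F/I)$.
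\end{proof}

Theorems~\ref{thm-upper} and~\ref{thm-lower} together prove Theorem~\ref{thm-main}.

\section{The Narrowest and the Widest Windows}\label{sec-ends}

In this section $p$ is constant. The simulation in Lemma~\ref{lem-bits} loses no constant factor, so it transfers the following sharp bound to comparisons.

\begin{theorem}[Gu, Li and Xu~\cite{GLX25}]\label{thm-glx}
For $1\le k\le\frac{n+1}2$ and $\delta=o(1)$, deciding whether $|z|\ge k$ with error probability $\delta$ requires $(1-o(1))\frac nI\ln\frac k\delta$ noisy queries in expectation.
\end{theorem}

A matching algorithm comes from the two-pivot scheme of Floyd and Rivest~\cite{FR75}, with pivots found by approximate selection.

\begin{theorem}\label{thm-exact}
Let $n\to\infty$, $Q\to0$ and $1\le k\le\frac{n+1}2$. The optimal expected number of comparisons for selecting the $k$-th smallest element with probability at least $1-Q$ is $(1\pm o(1))\frac nI\ln\frac kQ$.
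\end{theorem}

At the other end, what matters is the factor by which an algorithm must beat a random guess.

\begin{theorem}\label{thm-large}
Let $w>\frac25n$, $\rho=1-\frac wn$ and $0<Q\le\rho/2$. The expected and the worst-case complexity of selecting a relevant element with probability at least $1-Q$ are both $\Theta(\log\frac\rho Q)$.
\end{theorem}

Both theorems are proved in Appendix~\ref{ap-ends}.

\appendix

\section{Supplementary material for Section~\ref{sec-pre}}\label{ap-pre}

\begin{proof}[Proof of Lemma~\ref{lem-majority}]
Let $\gamma=1-2p$. For odd $m$, the majority of $m$ answers is wrong with probability at most $2^m(p(1-p))^{m/2}=(1-\gamma^2)^{m/2}$. This is at most $e^{-mI/4}$, because
\[
I=\gamma\ln\frac{1+\gamma}{1-\gamma}=2\sum_{i\ge1}\frac{\gamma^{2i}}{2i-1}\le-2\ln(1-\gamma^2).
\]
The exact error probability depends only on $m$ and $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-chernoff}]
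Let $\xi=2\ell/t$. Since $e^{-\xi}-1+\xi\le e^\xi-1-\xi\le\xi(e^\xi-1)$,
\[
\E e^{\pm\xi(X-\E X)}\le\exp\big((e^{\pm\xi}-1\mp\xi)\,\E X\big)\le\exp\big(\mu\xi(e^\xi-1)\big)\le e^{\xi t/2}.
\]
Markov's inequality bounds each tail by $e^{-\xi t/2}=e^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-g}]
Let $\beta=b/w\ge1$. The derivative $g'(x)=\beta/(\beta-(\beta-1)e^{-x})$ is positive and non-increasing. So $g$ is increasing and concave, with $g(0)=0$ and $g'(0)=\beta$. This gives the scaling inequalities and $g(x)\le\beta x$. Next, $\beta\ge1$ gives $g(x)\ge x$, and $x\le e^x-1\le xe^x$ gives
\[
\ln(1+\beta x)\le g(x)\le x+\ln(1+\beta x).
\]
Now set $x=L/w$. If $F<n$, then $G<e-1<2$, and $\ln(1+G)\ge G/2$ in this range.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-kl}]
Let $K=\KL(P\|P')$. Pinsker's inequality gives $K\ge\frac1{18}$. Data processing gives $K\ge P(E)\ln\frac1{P'(E)}-\ln2\ge\frac L6-\ln2$. Hence $L\le6K+6\ln2\le(6+108\ln2)K\le100K$.
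\end{proof}

\section{Supplementary material for Section~\ref{sec-median}}\label{ap-median}

\begin{proof}[Proof of Lemma~\ref{lem-sampler}]
Choose all members of all tuples independently and uniformly. For a fixed $A$, Hoeffding's inequality shows that a tuple violates the condition with probability at most $2e^{-d/5000}<2^{-80}$. So more than $s'/20$ tuples violate it with probability less than $2^{s'}2^{-4s'}$. There are only $2^s\le2^{3s'}$ sets $A$.
\end{proof}

\section{Supplementary material for Section~\ref{sec-ends}}\label{ap-ends}

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
Put $\Lambda=\ln\frac kQ$, which tends to infinity.

\emph{Lower bound.} In the order from the proof of Lemma~\ref{lem-bits}, the index of rank $k$ is a one if and only if $|z|\ge k$. Select this index, and read its bit with error $Q$ using $O(L)=o(n\Lambda)$ further queries. Then apply Theorem~\ref{thm-glx} with $\delta=2Q$.

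\emph{Upper bound.} Put
\[
\eta=\max\{n^{-1/4},1/\Lambda\},\qquad m=\lceil\eta n\rceil,\qquad h=\Big\lceil\log_\lambda\frac{4k}{\eta Q}\Big\rceil .
\]
A \emph{duel} compares two elements until one answer leads by $h$. By the gambler's ruin formulas, its result is wrong with probability at most $\lambda^{-h}$, and its expected length is at most $h/(1-2p)=(1+o(1))\Lambda/I$. The algorithm is as follows.
\begin{enumerate}
\item Select $v$ with rank in $(k,k+m]$. If $k>m$, also select $u$ with rank in $(k-1-m,k-1]$. Use Theorem~\ref{thm-upper} with failure probability $Q/8$ for each.
\item Compare every non-pivot element $x$ with $v$ by a majority vote with error at most $\eta$. If $x$ is reported larger, run a duel with $v$, and discard $x$ as \emph{high} if it is again reported larger. If $x$ is reported smaller and $u$ exists, run a duel with $u$, and discard $x$ as \emph{low} if it is again reported smaller.
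\item Let $k'$ be $k$ minus the number of low elements. Select the $k'$-th smallest remaining element by Theorem~\ref{thm-upper} with failure probability $Q/4$. Give up if $k'$ is out of range.
\end{enumerate}
Suppose that the pivots are correct. Some element of rank at most $k$ is discarded as high with probability at most $k\lambda^{-h}\le Q/4$. Low elements exist only if $k>\eta n$, and then some element of rank at least $k$ is discarded as low with probability at most $n\lambda^{-h}\le Q/4$. If neither happens, the target has rank $k'$ among the remaining elements. So the total failure probability is at most $Q$.

By the bound $F\le nG$, Step~1 costs $O(\eta^{-2}L)=o(n\Lambda)$. The votes cost $O(n\log\frac1\eta)=o(n\Lambda)$. Each element starts at most one duel, so the duels cost at most $(1+o(1))n\Lambda/I$ in expectation. With correct pivots, all but $2m+1$ elements lie above $v$ or below $u$, and each of those remains with probability at most $2\eta$. The expected number of remaining elements is therefore at most $2m+1+2\eta n+Qn=o(n)$. Since $k'\le k$, Step~3 costs $O(\Lambda)$ per remaining element, which is $o(n\Lambda)$ in expectation.
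\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-large}]
\emph{Lower bound.} Choose the input order uniformly at random, and fix the coins of the algorithm. A transcript with $t$ comparisons determines the output, which is irrelevant for a fraction $\rho$ of all orders. The probabilities of this transcript under any two orders differ by a factor of at most $\lambda^t$. So, given the transcript, the algorithm fails with probability at least $\rho\lambda^{-t}$. If it makes at most $T$ comparisons in expectation, Jensen's inequality gives $Q\ge\rho\lambda^{-T}$.

\emph{Upper bound.} If $\rho\ge2^{-16}$, then $F\le nG=O(L)=O(\log\frac\rho Q)$, and Theorem~\ref{thm-upper} applies. Otherwise, sample $s=\max\{8,\lceil2\ln\frac\rho Q\rceil\}$ elements with replacement. Apply Corollary~\ref{cor-wide} with $\ell=s$ to the ranks in $(s/4,3s/4]$, using $O(s)$ comparisons. The output is irrelevant only if at least $s/4$ samples are irrelevant, or if some sample is irrelevant and the selection fails. The probability of this is at most
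\[
2^s\rho^{s/4}+s\rho e^{-s}\le\rho\,(2^{-s}+se^{-s})\le\rho e^{-s/2}\le Q.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AKS83} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Sorting in $c\log n$ parallel steps. \emph{Combinatorica} 3, 1983.

\bibitem{BB20} S.~Ben-David and E.~Blais. A tight composition theorem for the randomized query complexity of partial functions. FOCS 2020.

\bibitem{BMW16} M.~Braverman, J.~Mao and S.~M.~Weinberg. Parallel algorithms for select and partition with noisy comparisons. STOC 2016.

\bibitem{FRPU94} U.~Feige, P.~Raghavan, D.~Peleg and E.~Upfal. Computing with noisy information. \emph{SIAM J. Comput.} 23, 1994.

\bibitem{FR75} R.~W.~Floyd and R.~L.~Rivest. Expected time bounds for selection. \emph{Commun. ACM} 18, 1975.

\bibitem{GS23} X.-Y.~Gong and M.~Sellke. Asymptotically optimal pure exploration for infinite-armed bandits. arXiv:2306.01995, 2023.

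\bibitem{GM20} O.~Grossman and D.~Moshkovitz. Amplification and derandomization without slowdown. \emph{SIAM J. Comput.} 49, 2020.

\bibitem{GLX25} Y.~Gu, X.~Li and Y.~Xu. Tight bounds for noisy computation of high-influence functions, connectivity, and threshold. COLT 2025. arXiv:2502.04632.

\bibitem{GLX26} Y.~Gu, X.~Li and Y.~Xu. A unified lower bound on the noisy query complexity of Boolean functions. arXiv:2606.11448, 2026.

\bibitem{HLR22} S.~Huang, C.-H.~Liu and D.~Rutschmann. Approximate selection with unreliable comparisons in optimal expected time. arXiv:2205.01448, 2022.

\bibitem{HLR23} S.~Huang, C.-H.~Liu and D.~Rutschmann. Conference version of~\cite{HLR22}, STACS 2023, article~37. The journal version is titled \emph{Approximate selection with unreliable comparisons in sublinear time}.

\bibitem{LL22} S.~Leucci and C.-H.~Liu. Approximate minimum selection with unreliable comparisons. \emph{Algorithmica} 84(1):60--84, 2022.

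\bibitem{Pelc02} A.~Pelc. Searching games with errors: fifty years of coping with liars. \emph{Theoret. Comput. Sci.} 270, 2002.

\bibitem{RGL87} B.~Ravikumar, K.~Ganesan and K.~B.~Lakshmanan. On selecting the largest element in spite of erroneous information. STACS 1987.

\bibitem{Schulman92} L.~J.~Schulman. Communication on noisy channels: a coding theorem for computation. FOCS 1992.

\bibitem{WGZW24} Z.~Wang, N.~Ghaddar, B.~Zhu and L.~Wang. Noisy computing of the threshold function. arXiv:2403.07227, 2024.

\bibitem{ZWGJW24} B.~Zhu, Z.~Wang, N.~Ghaddar, J.~Jiao and L.~Wang. Noisy computing of the OR and MAX functions. \emph{IEEE J. Sel. Areas Inf. Theory}, 2024.

\end{thebibliography}

\end{document}
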